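\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}_2}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
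\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\textnormal{d}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{Simulated Annealing on the Wasserstein Space:\\
Global Convergence of Non-Convex Gradient Descents with Common Noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a smooth function, with no convexity, on the space of probability measures over the $d$-dimensional torus, $d\ge1$. We perturb its McKean--Vlasov gradient descent by a private noise of intensity $\sigma$ and by an explicit infinite dimensional common noise, which becomes white as its temperature $\eps$ decreases. We show that the invariant measures satisfy a large deviation principle whose rate function is the free energy $V+\sigma\Ent$ minus its minimum. We then prove a simulated annealing theorem with the sharp constant. For $\eps_t\sim c/\log t$, the descent converges to the global minimisers of the free energy if $c$ is larger than the critical depth of the Wasserstein landscape. If $c$ is smaller, it is trapped away from them with positive probability, whatever the initial condition. When $\sigma$ is also sent to zero slowly, the same dichotomy holds for the minimisation of $V$ itself. The proofs use no reversibility and no assumption on the critical points.
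\end{abstract}

\section*{Introduction}

This article concerns the minimisation of a non-convex function of a probability measure by a randomly perturbed gradient descent. In finite dimension, the theory of simulated annealing gives a precise answer. A Langevin diffusion at temperature $c/\log t$ finds the global minimisers when $c$ exceeds the depth of the deepest non-global well, and it can be trapped when $c$ is smaller \cite{Hajek,HKS,HwangSheu}. Delarue and Hammersley \cite{DH2} proposed to look for a similar mechanism on the space of probability measures, with an infinite dimensional common noise in the role of the thermal noise. We show that such a mechanism exists on $\cP(\bT^d)$ for every $d$, and that its critical constant is again the depth of the deepest non-global well.
\vskip 4pt

\noindent\textit{Gradient descents and private noise.}
Given $V:\cP(\bT^d)\to\bR$ and $\sigma>0$, the laws $\mu_t$ of the solution to
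\begin{equation}\label{eq:MFL}
\d X_t=-\partial_\mu V(\mu_t)(X_t)\,\d t+\sqrt{2\sigma}\,\d B_t
\end{equation}
form the Wasserstein gradient flow of the free energy $F=V+\sigma\Ent$. When $V$ is convex, this flow converges to the minimiser of $F$ \cite{Chizat,HRSS,NWS}, and a slow decrease of $\sigma$ leads to the minimum of $V$ \cite{Chizat}. The private noise $B$ does not remove the need for convexity. The flow of laws is deterministic, it may have several stationary points \cite{Dawson}, and it never leaves a well of $F$. A system of $N$ particles does cross the barriers of $F$, but it needs a time exponential in $N$ to do so \cite{DG}, so the effect is lost in the mean field limit.
\vskip 4pt

\noindent\textit{Common noise.}
A noise shared by all the particles makes $\mu_t$ itself random. For $d=1$, the authors of \cite{DH2} use the rearranged stochastic heat equation of \cite{DH1}. They prove exponential ergodicity, and they bound the exit time from a well between two exponentials with different constants. They point out that they have almost no information on the invariant measure. As open directions they list the use of common noise for mean field minimisation, dimensions $d\ge2$, the addition of a private noise, and the analysis of the quasi-potential.

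Several works have followed. A private noise is added to the one dimensional model in \cite{DL}, and stochastic gradient flows on $\cP_2(\bR^d)$ are constructed by Dirichlet forms in \cite{RRWW}. Ergodicity under an additive finite dimensional common noise is studied in \cite{DMT}. Germain and Monmarch\'e \cite{GM} give simulated annealing for Wasserstein gradient flows as their motivation. They prove well-posedness and propagation of chaos for a process that randomises finitely many moments; see also \cite{SGGK}. To our knowledge, convergence to the global minimisers of a general non-convex $V$ has not been proved for any of these models, even for $d=1$.
\vskip 4pt

\noindent\textit{The model.}
Let $W$ be an $\bR^d$-valued space-time white noise on $\bT^d$ and let $K_\delta$ be a mollifier of width $\delta$. We study
\begin{equation}\label{eq:intro}
\d X_t=-\partial_\mu V(\mu_t)(X_t)\,\d t+\sqrt{2\sigma}\,\d B_t
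+\sqrt{2\eps_t}\int_{\bT^d}\frac{K_{\delta_t}(X_t-y)}{\sqrt{K_{\delta_t}*\mu_t(y)+\delta_t}}\,W(\d y,\d t),
\end{equation}
where $\mu_t$ is the law of $X_t$ given $W$. The noise does not depend on $V$. It is not the rearranged noise of \cite{DH1}, but a coloured form of the Dean--Kawasaki noise, whose white form is ill-posed \cite{KLR}. Mollifying a white noise and normalising it by a local mass is an idea found in Marx \cite{Marx}. We let the noise become white as it vanishes, as is done in \cite{DH2}, in the regime
\begin{equation}\label{eq:regime}
\delta\to0,\qquad \eps\,\delta^{-d-2}\to0 .
\end{equation}
Scalings of this type appear in the finite time large deviations of Fehrman and Gess \cite{FG}.
\vskip 4pt

\noindent\textit{Contributions of the paper.}
We only assume that $V$ is smooth. The first result, Theorem \ref{thm:gibbs}, describes the equilibrium at constant temperature. In the regime \eqref{eq:regime}, every invariant measure $\pi_\eps$ of $(\mu_t)_{t\ge0}$ satisfies
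\[
\pi_\eps(\d\mu)\asymp\exp\bigl(-(F(\mu)-\min F)/\eps\bigr)
\]
in the sense of large deviations. It therefore concentrates on the global minimisers of $F$.

The second and main result is Theorem \ref{thm:annealing}. Let $c^*$ be the largest height that one has to climb, along a Wasserstein continuous path, to go from a measure to a global minimiser of $F$. If $\liminf\eps_t\log t>c^*$, then $F(\mu_t)\to\min F$ in probability, uniformly in the initial condition. If $\limsup\eps_t\log t<c^*$, then from any initial condition $\mu_t$ eventually stays away from the global minimisers with positive probability. In particular, one explicit schedule works for all $V$ and all $\sigma>0$.

The third result, Theorem \ref{thm:sigma0}, removes the entropy. If $\sigma$ decreases to zero slowly enough, the same dichotomy holds for $V$, with the critical depth of $V$. This is the minimisation problem posed in \cite{DH2}, here on the torus of any dimension.
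\vskip 4pt

\noindent\textit{Method.}
The spectral approach of \cite{HKS} needs a reversible process with a known equilibrium, and we have neither. We use instead an embedded chain in the manner of Freidlin and Wentzell \cite{FW}. Their theory, and its applications to annealing \cite{HwangSheu} and to stochastic PDEs \cite{Martirosyan}, assume that there are finitely many critical classes. Three facts replace this assumption.

First, the covariance of the noise is dominated by the Wasserstein metric. An exponential supermartingale then shows that raising $F$ by $h$ costs at least $h/\eps$. A reversed gradient flow attains this cost, as in \cite{DG}. Second, the critical set of $F$ has zero length for the control cost (Proposition \ref{prop:length}). The proof combines a finite dimensional reduction, as in Smale's version of Sard's theorem \cite{Smale}, with an argument akin to those used for the Mather quotient \cite{FFR,Sorrentino}. Third, a balance of fluxes across cuts (Lemma \ref{lem:flux}) compares the occupation numbers of the chain with Gibbs weights. The error is bounded by the total length of the classes, however many there are, and the comparison does not need time homogeneity.
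\vskip 4pt

\noindent\textit{Prospects.}
We work on the torus, and the extension to $\bR^d$ with a confining potential is left open. So is the critical case $\eps_t\log t\to c^*$. The speed at which $\sigma$ may decrease in Theorem \ref{thm:sigma0} depends on $V$ and is not explicit. We do not discuss particle or time discretisations.
\vskip 4pt

\noindent\textit{Organisation.}
Section \ref{sec:prelim} defines the equation and expands the free energy along it. Section \ref{sec:land} is deterministic and studies the landscape of $F$. Section \ref{sec:low} contains the low temperature estimates. Invariant measures are treated in Section \ref{sec:gibbs} and annealing in Section \ref{sec:ann}.

\section{Preliminary Material}\label{sec:prelim}

\subsection{Some Notation}

\textit{Measures.} Let $\bT^d=\bR^d/\mathbb Z^d$. The space $\cP=\cP(\bT^d)$ is equipped with the $2$-Wasserstein distance $\cW$, for which it is compact. We identify a measure with its density when it has one, and we write $\cP_+$ for the set of $C^\infty$ strictly positive densities. The entropy is $\Ent(\mu)=\int\mu\log\mu\,\d x$, or $+\infty$ if $\mu$ has no density. It is non-negative, convex and lower semicontinuous. For a vector field $w$ on $\bT^d$, we set $\|w\|_{\rm Lip}=\sup|w|+{\rm Lip}(w)$.
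\vskip 4pt

\noindent\textit{Derivatives.} The flat derivative of $\Phi:\cP\to\bR$ is the continuous function $\Phi'$ on $\cP\times\bT^d$, with zero Lebesgue mean in $x$, such that
\[
\Phi(\nu)-\Phi(\mu)=\int_0^1\!\!\int\Phi'\bigl(\mu+s(\nu-\mu)\bigr)(x)\,(\nu-\mu)(\d x)\,\d s .
\]
Higher derivatives are defined by iteration. The following assumption is in force throughout.

\begin{assumption}\label{ass:V}
The function $V$ has flat derivatives $V^{(n)}(\mu)(x_1,\dots,x_n)$ of all orders. They are $C^\infty$ in $(x_1,\dots,x_n)$, and each of their spatial derivatives is continuous on $\cP\times(\bT^d)^n$.
\end{assumption}

Examples are the $n$-body energies with smooth kernels, and the risks $\sum_j\ell_j(\int\varphi_j\,\d\mu)$ of two-layer networks with smooth features $\varphi_j$ and smooth, possibly non-convex, losses $\ell_j$. The Wasserstein derivative is $\partial_\mu V=\nabla V'$. For every $k$, the map $\mu\mapsto V'(\mu)\in C^k(\bT^d)$ is Lipschitz for $\cW$. On the positive continuous densities, it is $C^\infty$ for the uniform norm.
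\vskip 4pt

\noindent\textit{Free energy.} Unless stated otherwise, $\sigma>0$ is fixed. We let
\[
F=V+\sigma\Ent,\qquad m=\min_{\cP}F,\qquad \cM=\{F=m\}.
\]
Let $\omega$ be the modulus of continuity of $V$, so that $\omega\le\osc V$. Convexity of the entropy gives
\begin{equation}\label{eq:segment}
F\bigl((1-s)\mu+s\nu\bigr)\le\max\bigl(F(\mu),F(\nu)\bigr)+\omega\bigl(\cW(\mu,\nu)\bigr),\qquad s\in[0,1].
\end{equation}
For $\mu\in\cP_+$, the Wasserstein gradient of $F$ is $\xi(\mu)=\sigma\nabla\log\mu+\nabla V'(\mu)$. The dissipation is
\[
G(\mu)=\int\bigl|2\sigma\nabla\sqrt\mu+\sqrt\mu\,\nabla V'(\mu)\bigr|^2\d x
\]
if $\sqrt\mu\in H^1(\bT^d)$, and $G(\mu)=+\infty$ otherwise. On $\cP_+$ it equals $\int|\xi(\mu)|^2\d\mu$.

\subsection{The Noise}

Fix an even $C^\infty$ probability density $\chi$ on $\bR^d$, supported in the unit ball. For $\delta\in(0,1/2)$, let $K_\delta$ be the periodisation of $\delta^{-d}\chi(\cdot/\delta)$, and set
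\[
v_\delta(\mu,x,y)=\frac{K_\delta(x-y)}{\sqrt{K_\delta*\mu(y)+\delta}} .
\]
For $w\in L^2(\mu;\bR^d)$, define
\[
R_\mu w(y)=\int v_\delta(\mu,x,y)\,w(x)\,\mu(\d x),\qquad
Q_\mu w(x)=\int v_\delta(\mu,x,y)\,R_\mu w(y)\,\d y .
\]
The operator $Q_\mu$ is the covariance of the noise in $L^2(\mu;\bR^d)$. The next lemma lists the properties of the noise that drive the analysis.

\begin{lemma}\label{lem:noise}
There is a constant $C$ such that, for all $\mu\in\cP$ and $\delta\in(0,1/2)$:
\begin{enumerate}[(i)]
\item $\|R_\mu w\|_{L^2(\d y)}\le\|w\|_{L^2(\mu)}$;
\item $\iint(v_\delta^2+|\nabla_xv_\delta|^2)(\mu,x,y)\,\d y\,\mu(\d x)\le C\delta^{-d-2}$;
\item $\|Q_\mu w-w\|_{L^2(\mu)}\le2\sqrt\delta\,\|w\|_{\rm Lip}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=K_\delta$. By Cauchy--Schwarz, $|K*(w\mu)|^2\le(K*\mu)\,K*(|w|^2\mu)$, which gives (i). Since $\chi\ge0$, one has $|\nabla\chi|^2\le2\|\nabla^2\chi\|_\infty\chi$. Hence $K^2+|\nabla K|^2\le C\delta^{-d-2}K$, which gives (ii). Finally,
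\[
Q_\mu w(x)-w(x)=\int K(x-y)\,\frac{K*\bigl((w-w(x))\mu\bigr)(y)-\delta\,w(x)}{K*\mu(y)+\delta}\,\d y .
\]
The first term of the numerator contributes at most $2\delta\,{\rm Lip}(w)$. The second contributes at most $J(x)\sup|w|$, where $J=K*[\delta/(K*\mu+\delta)]\le1$. Since $\int J^2\d\mu\le\int J\,\d\mu\le\delta$, (iii) follows.
\end{proof}

\subsection{Definition of the Stochastic Gradient Descent}

A \emph{schedule} is a continuous map $t\mapsto(\eps_t,\delta_t)\in(0,\infty)\times(0,1/2)$. Let $X_0\sim\mu$, $B$ and $W$ be independent, and let $(\cF_t)_{t\ge0}$ be the filtration of $W$. Equation \eqref{eq:intro} reads
\begin{equation}\label{eq:main}
\d X_t=-\nabla V'(\mu_t)(X_t)\,\d t+\sqrt{2\sigma}\,\d B_t+\sqrt{2\eps_t}\int v_{\delta_t}(\mu_t,X_t,y)\,W(\d y,\d t),
\end{equation}
with $\mu_t={\rm Law}(X_t\,|\,W)$. The map $(\mu,x)\mapsto v_\delta(\mu,x,\cdot)\in L^2(\d y)$ is Lipschitz, locally uniformly in $\delta$. The standard theory of conditional McKean--Vlasov equations with Lipschitz coefficients therefore applies, see \cite{KX} and \cite[Chapter 2]{CD}. There is a unique strong solution, and it depends continuously on $\mu$. The process $(\mu_t)_{t\ge0}$ is $(\cF_t)$-adapted and $\cW$-continuous, and it is a time inhomogeneous Feller, hence strong Markov, process. We write $\bP_\mu$ for its law.

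\begin{proposition}\label{prop:ito}
Almost surely, $\mu_t\in\cP_+$ for all $t>0$, and $t\mapsto\mu_t$ is continuous from $(0,\infty)$ to every $C^k$. If $\mu\in\cP_+$, this holds on $[0,\infty)$, and
\begin{equation}\label{eq:ito}
\d F(\mu_t)=\bigl(-G(\mu_t)+r_t\bigr)\d t+\d M_t,\qquad
|r_t|\le C_0\,\eps_t\delta_t^{-d-2},\qquad \d\langle M\rangle_t\le2\eps_tG(\mu_t)\,\d t .
\end{equation}
Here $M$ is a continuous local martingale and $C_0$ depends only on $V,\sigma,\chi,d$.
\end{proposition}

\begin{proof}
Consider the flow $(\psi_t)$ generated by the last term of \eqref{eq:main} alone, with $(\mu_t)$ regarded as an adapted input. Its coefficient has bounded $x$-derivatives of all orders. So $\psi_t$ is a $C^\infty$ diffeomorphism, continuous in $t$ together with its derivatives \cite[Chapter 4]{Kunita}. By the It\^o--Wentzell formula, $\psi_t^{-1}(X_t)$ solves an equation driven by $B$ only. Its coefficients are $W$-measurable and smooth in space, and its diffusion coefficient is $\sqrt{2\sigma}(\nabla\psi_t)^{-1}$. Given $W$, this is a diffusion that is uniformly elliptic on bounded time intervals. Regularity and positivity follow from Schauder theory and the strong maximum principle \cite{Friedman}.

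Let $(e_l)$ be an orthonormal basis of $L^2(\bT^d;\bR^d)$, let $(\beta^l)$ be the coordinates of $W$, and set $s_l(t,x)=\sqrt{2\eps_t}\int v_{\delta_t}(\mu_t,x,y)e_l(y)\,\d y$. Then
\[
\d\mu_t=\dv\bigl(\mu_t\xi(\mu_t)\bigr)\d t+\sum_l\Bigl[\tfrac12\nabla^2\!:\!(\mu_t\,s_l\otimes s_l)\,\d t-\dv(\mu_ts_l)\,\d\beta^l_t\Bigr].
\]
For $\mu\in\cP_+$, this holds in $H^k$ for an integer $k>d/2$, and $F$ is smooth on the positive densities of that space. We may thus apply It\^o's formula after localisation.

The first term gives $-G(\mu_t)$. The martingale part is $\sum_l(\int\xi(\mu_t)\cdot s_l\,\d\mu_t)\,\d\beta_t^l$. Its bracket has density $2\eps_t\|R_{\mu_t}\xi(\mu_t)\|^2$, which is at most $2\eps_tG(\mu_t)$ by Lemma \ref{lem:noise}(i). Each field $s=s_l$ adds at most $C\int|s|^2\d\mu_t$ in absolute value to the drift of $V$. Integrating by parts, it adds to the drift of $\Ent$ the quantity
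\[
\frac12\int\log\mu_t\;\nabla^2\!:\!(\mu_t\,s\otimes s)\,\d x+\frac12\int\frac{(\dv(\mu_ts))^2}{\mu_t}\,\d x
=\frac12\int{\rm tr}\bigl((\nabla s)^2\bigr)\,\d\mu_t .
\]
We sum over $l$ and use Lemma \ref{lem:noise}(ii).
\end{proof}

\section{The Landscape of the Free Energy}\label{sec:land}

\subsection{Gradient Flow and Critical Depth}

Let $S_t\mu$ be the law at time $t$ of the solution to \eqref{eq:MFL} started from $\mu$. Let $Z=\{G=0\}$ be the \emph{critical set}. The elements of $F(Z)$ are the \emph{critical values}.

\begin{lemma}\label{lem:flow}
\begin{enumerate}[(i)]
\item For each $g\ge0$, the set $\{G\le g\}$ is compact and $F$ is continuous on it. Moreover, $(1+F-m)^2\le C\sqrt{1+G}$ on $\cP$.
\item For $t>0$, $S_t$ maps $\cP$ into $\cP_+$, continuously for every $C^k$ norm. One has $\frac{\d}{\d t}F(S_t\mu)=-G(S_t\mu)$ and $F(S_t\mu)\le F(\mu)$.
\item The set $Z$ is contained in $\cP_+$, is fixed pointwise by the flow, and contains $\cM$. For each $\mu$ there are times $t_p\to\infty$ such that $G(S_{t_p}\mu)\to0$ and $S_{t_p}\mu$ converges to a point of $Z$.
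\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $G(\mu)\ge2\sigma^2\|\nabla\sqrt\mu\|_{L^2}^2-C$. Take $p>1$ such that $H^1$ embeds compactly in $L^{2p}$. Then $\{G\le g\}$ is relatively compact in $L^p$, where the entropy is continuous. It is closed by weak lower semicontinuity of the $L^2$ norm. Jensen's inequality gives $\Ent(\mu)\le(p-1)^{-1}\log\int\mu^p\le C\log(2+G(\mu))$, whence the last claim.

(ii) The drift of \eqref{eq:MFL} is bounded in every $C^k$. So $S_t\mu$ is positive, and it is bounded in every $C^k$ uniformly in $\mu$. Continuity for $\cW$ then implies continuity in $C^k$. The dissipation identity is the chain rule. The inequality follows for $\mu\in\cP_+$. It extends to all $\mu$ by convolution with the heat kernel, which decreases the entropy.

(iii) The equation $G(\mu)=0$ means that
\begin{equation}\label{eq:fixed}
\mu=\Gamma(V'(\mu)),\qquad\text{where}\quad\Gamma(\varphi)=e^{-\varphi/\sigma}\Big/\int e^{-\varphi/\sigma}\d x .
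\end{equation}
Such a $\mu$ belongs to $\cP_+$ and is stationary. If $\mu\in\cM$, then (ii) gives $S_t\mu\in Z$ for all $t>0$, and $Z$ is closed. The last claim follows from $\int_1^\infty G(S_t\mu)\,\d t<\infty$ and (i).
\end{proof}

\begin{definition}\label{def:depth}
Let $\sigma\ge0$, with $F=V$ if $\sigma=0$. The height $\sH(\mu,\nu)$ is the infimum of $\sup_sF(\nu_s)$ over the $\cW$-continuous paths $(\nu_s)_{s\in[0,1]}$ from $\mu$ to $\nu$. For a set $E$, we let $\sH(\mu,E)=\inf_{\nu\in E}\sH(\mu,\nu)$. The \emph{critical depth} is
\[
c^*(\sigma)=\sup\bigl\{\sH(\mu,\cM)-F(\mu):\ F(\mu)<\infty\bigr\}.
\]
\end{definition}

By \eqref{eq:segment}, $0\le c^*(\sigma)\le\osc V$.

\subsection{The Control Cost}

A \emph{control} of duration $T$ is a piecewise continuous map $w:[0,T]\to C^\infty(\bT^d;\bR^d)$. Its \emph{norm} is $\sup_t\|w_t\|_{\rm Lip}$. It drives $\rho_0\in\cP$ along the solution of
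\begin{equation}\label{eq:control}
\partial_t\rho_t=\dv\bigl(\rho_t(\xi(\rho_t)-w_t)\bigr),
\end{equation}
which is the flow of laws of \eqref{eq:MFL} with the extra drift $w_t(X_t)$. Its \emph{cost} is $\frac14\int_0^T\!\int|w_t|^2\d\rho_t\,\d t$. For $\mu,\nu\in\cP_+$, let $\sA(\mu,\nu)$ be the infimum of the costs of the controls, of any duration, that drive $\mu$ to $\nu$.

The function $\sA$ satisfies the triangle inequality, and for $\mu,\nu\in\cP_+$,
\begin{equation}\label{eq:Abasic}
\sA(\mu,S_t\mu)=0,\qquad \sA(S_t\mu,\mu)\le F(\mu)-F(S_t\mu),\qquad \sA(\mu,\nu)\ge F(\nu)-F(\mu).
\end{equation}
The second relation comes from the reversed flow, which solves \eqref{eq:control} with $w=2\xi$. The third comes from $\frac{\d}{\d t}F(\rho_t)=-G(\rho_t)+\int\xi(\rho_t)\cdot w_t\,\d\rho_t\le\frac14\int|w_t|^2\d\rho_t$.

Next, let $(\rho_s)_{s\in[0,1]}$ be a path in $\cP_+$ that is $C^1$ with values in every $C^k$. Set $u_s=\rho_s^{-1}\nabla(-\Delta)^{-1}\partial_s\rho_s$. For any $T>0$, the path $t\mapsto\rho_{t/T}$ solves \eqref{eq:control} with $w_t=T^{-1}u_{t/T}+\xi(\rho_{t/T})$. The cost of this control is at most
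\begin{equation}\label{eq:path}
\tfrac12\Bigl(T^{-1}\sup_s\|u_s\|^2_{L^2(\rho_s)}+T\sup_sG(\rho_s)\Bigr).
\end{equation}
Taking a segment shows that $\sA$ is finite.

\begin{lemma}\label{lem:steer}
\begin{enumerate}[(i)]
\item Let $\nu\in\cP_+$ and $\zeta>0$. There is a $C^2$ neighbourhood of $\nu$ in $\cP_+$ any two points of which are joined by a control of cost less than $\zeta$, with bounded duration and bounded norm.
\item Let $\cK\subset\cP$ be compact, $z\in Z$ and $\nu\in\cP_+$. Suppose that
\begin{equation}\label{eq:q}
\sA(S_1\mu,z)+\sA(z,\nu)<q\qquad\text{for all }\mu\in\cK .
\end{equation}
Then there are $q'<q$ and $\Lambda\ge1$ with the following property. For all $T\ge\Lambda$, each $\mu\in\cK$ is driven to $\nu$ by a control of duration $T$, norm at most $\Lambda$ and cost at most $q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use \eqref{eq:path} along segments. On a small $C^2$ ball, $G$ and $\|\xi\|_{\rm Lip}$ are bounded. Choose $T$ to make the second term of \eqref{eq:path} small, then shrink the ball to make the first one small.

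(ii) Fix $\mu_0\in\cK$, together with controls from $S_1\mu_0$ to $z$ and from $z$ to $\nu$ whose total cost is less than $q$. Let $\mu$ be $\cW$-close to $\mu_0$. We use the zero control during one unit of time, then go from $S_1\mu$ to $S_1\mu_0$ by (i), and then use the two fixed controls. Between these two, we may wait at $z$ for any length of time at no cost. Finitely many such neighbourhoods cover $\cK$.
\end{proof}

By (i), the function $\mu\mapsto\sA(S_1\mu,z)$ is continuous on $\cP$, hence bounded. So \eqref{eq:q} always holds for $q$ large.

\subsection{The Critical Set Has Zero Length}

For $E\subset Z$, let $\diam E=\sup_{z,z'\in E}\sA(z,z')$.

\begin{proposition}\label{prop:length}
For every $\eta>0$, the set $Z$ has a finite partition into non-empty compact sets $Z_1,\dots,Z_n$ such that $\sum_i\diam Z_i\le\eta$. In particular, the critical values form a compact set of Lebesgue measure zero.
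\end{proposition}

\begin{proof}
Call $E\subset Z$ \emph{null} if it can be covered by countably many subsets of $Z$ whose diameters have an arbitrarily small sum. A countable union of null sets is null. Call \emph{chart of dimension $p$} a map $\rho$ from an open set $O\subset\bR^p$ to $\cP_+$ that is $C^\infty$ with values in every $C^k$.
\vskip 4pt

\textit{First Step.} We show by induction on $p$ that $\rho(O)\cap Z$ is null for every chart. This is clear for $p=0$. Let $p\ge1$. The function $f=G\circ\rho$ is smooth, and we split its zeros into two kinds.

Consider first the zeros at which some derivative of $f$ does not vanish. Each of them lies in a set $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$ for some multi-index $\alpha$. These sets are countably many smooth hypersurfaces. Their images under $\rho$ are covered by countably many charts of dimension $p-1$, and the induction hypothesis applies.

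Consider now the zeros at which all derivatives of $f$ vanish. Cut a compact cube of $O$ into $O(r^{-p})$ cubes of side $r$. On a small cube that contains such a zero, $f\le Cr^{2p}$ by Taylor's formula. Along the image of a segment of this cube, $\|u_s\|_{L^2(\rho_s)}\le Cr$. By \eqref{eq:path} with $T=r^{1-p}$, any two points of the image of the cube are joined at cost at most $Cr^{p+1}$. The sum of the diameters is $O(r)$, which completes the induction.
\vskip 4pt

\textit{Second Step.} We show that $Z$ is covered by finitely many charts. Fix an integer $k>d/2$ and let $\Psi=V'\circ\Gamma$. This map is smooth from $H^k$ to $H^{k'}$ for every $k'$. By \eqref{eq:fixed}, each $z\in Z$ has the form $\Gamma(\varphi)$, where $\varphi=V'(z)$ is a fixed point of $\Psi$ that depends continuously on $z$.

Let $\varphi_0$ correspond to $z_0\in Z$. Since $D\Psi(\varphi_0)$ is bounded from $H^k$ to $H^{k+1}$, there is a projection $\Pi$ on finitely many Fourier modes such that $(I-\Pi)D\Psi(\varphi_0)$ has norm at most $1/2$ on $H^k$. We apply the implicit function theorem to
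\[
\phi=(I-\Pi)\Psi(y+\phi),\qquad y\in\Pi H^k,\quad\phi\in(I-\Pi)H^k .
\]
Near $\varphi_0$, its solutions form the graph of a smooth map $y\mapsto\phi(y)$. The equation itself shows that this map is smooth with values in every $H^{k'}$. Thus $y\mapsto\Gamma(y+\phi(y))$ is a chart whose image contains a neighbourhood of $z_0$ in $Z$. By compactness and the first step, $Z$ is null.
\vskip 4pt

\textit{Third Step.} Cover $Z$ by sets $E_l$, $l\ge1$, with $\sum_l\diam E_l\le\eta/2$. On $Z$, the $\cW$ and $C^2$ topologies agree, because $S_1$ is the identity there. By Lemma \ref{lem:steer}(i), we can enlarge $E_l$ to a relatively open subset of $Z$ while increasing its diameter by at most $2^{-l-1}\eta$. Extract a finite subcover and merge the sets that meet, until the sets are disjoint. By the triangle inequality, merging does not increase the sum of the diameters. The resulting sets are relatively open and partition $Z$, so they are compact.

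Finally, \eqref{eq:Abasic} shows that $F(Z_i)$ lies in an interval of length $\diam Z_i$.
\end{proof}

\section{Estimates at Low Temperature}\label{sec:low}

\begin{definition}
Let $\eps>0$ and $\gamma\in(0,1/4)$. A schedule is a \emph{$\gamma$-schedule at temperature $\eps$} if, for all $t\ge0$,
\[
|\eps_t/\eps-1|\le\gamma,\qquad\delta_t\le\gamma,\qquad\eps_t\delta_t^{-d-2}\le\gamma .
\]
A statement holds \emph{at low temperature} if there is $\gamma>0$ such that it holds for every $\eps$ and every $\gamma$-schedule at temperature $\eps$.
\end{definition}

These conditions imply $\eps\le2\gamma$. They are stable under time shifts. By the strong Markov property, an estimate that holds at low temperature can therefore be applied after any stopping time. Constants denoted by $C$ never depend on $\eps$ or on the $\gamma$-schedule.

\subsection{Return Times and a Lower Bound}

\begin{lemma}\label{lem:return}
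Let $g>0$ and $C_0\gamma\le g/2$. From any initial condition, the hitting time of $\{G\le g\}$ has mean at most $C\sqrt{1+g}/g$, where $C$ does not depend on $g$.
\end{lemma}

\begin{proof}
Since $\mu_t\in\cP_+$ for $t>0$, we may assume that $\mu_0\in\cP_+$. The function $\Phi(x)=-1/(1+x-m)$ is increasing and concave on $[m,\infty)$, with values in $[-1,0)$. By \eqref{eq:ito} and Lemma \ref{lem:flow}(i), before the hitting time the drift of $\Phi(F(\mu_t))$ is at most
\[
-\frac{G(\mu_t)}{2(1+F(\mu_t)-m)^2}\le-\frac{g}{2C\sqrt{1+g}} .
\]
The result follows by localisation and optional stopping.
\end{proof}

We now fix $\bar g$ so large that, at low temperature, $\{G\le\bar g\}$ is hit before time $1$ with probability at least $3/4$ from any initial condition.

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:q}, and let $\Lambda$ be given by Lemma \ref{lem:steer}(ii). Let $T\ge\Lambda$ and $r>0$. At low temperature, for all $\mu\in\cK$,
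\[
\bP_\mu\Bigl(\sup_{t\in[0,1]}\cW(\mu_{T+t},S_t\nu)<r,\ \text{and}\ G(\mu_{T+t})\le\bar g\text{ for some }t\in[0,1]\Bigr)\ge e^{-q/\eps}.
\]
\end{proposition}

\begin{proof}
Let $w$ be the control given by Lemma \ref{lem:steer}(ii), extended by $0$ on $[T,T+1]$. Let $\rho$ be the solution of \eqref{eq:control} started from $\mu$. Set $h_t=(2\eps_t)^{-1/2}R_{\mu_t}w_t$. By Lemma \ref{lem:noise}(i),
\begin{equation}\label{eq:h}
\|h_t\|^2_{L^2(\d y)}\le\frac1{2\eps_t}\int|w_t|^2\d\mu_t\le\frac{\Lambda^2}{\eps}.
\end{equation}
Let $\bQ$ be the Girsanov measure under which $\tilde W=W-\int_0^\cdot h_s\,\d s$ is a white noise. Its density is $W$-measurable, so $\mu_t$ is still the law of $X_t$ given $W$. Under $\bQ$, the process $X$ solves \eqref{eq:main} with $\tilde W$ in place of $W$ and with the extra drift $Q_{\mu_t}w_t(X_t)$.

Let $\bar X$ solve \eqref{eq:MFL} with the extra drift $w_t$ and with the same $X_0$ and $B$, so that $\bar X_t\sim\rho_t$. We lift both processes to $\bR^d$. Then $\cW(\mu_t,\rho_t)^2\le\E^{\bQ}[|X_t-\bar X_t|^2\,|\,W]$. Lemma \ref{lem:noise}(iii) bounds the second moment of $(Q_{\mu_t}w_t-w_t)(X_t)$ by $4\gamma\Lambda^2$. Lemma \ref{lem:noise}(ii) bounds the mean bracket of the common noise term by $C\gamma$. Doob's inequality and Gronwall's lemma give
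\[
\E^{\bQ}\sup_{t\le T+1}\cW(\mu_t,\rho_t)^2\le\E^{\bQ}\sup_{t\le T+1}|X_t-\bar X_t|^2\le C\gamma,
\]
where $C$ depends on $T$ and $\Lambda$ but not on $\mu$.

Fix $r'\in(0,r)$ and consider the following three events:
\begin{enumerate}[(a)]
\item $\sup_{t\le T+1}\cW(\mu_t,\rho_t)<r'$;
\item $\iint h\,\d\tilde W\le\Lambda\sqrt{8T/\eps}$;
\item $G(\mu_t)\le\bar g$ for some $t\in[T,T+1]$.
\end{enumerate}
For $\gamma$ small, (a) has $\bQ$-probability at least $7/8$. So does (b), by \eqref{eq:h} and Chebyshev's inequality. Since the density of $\bQ$ is $\cF_T$-measurable, (c) has $\bQ$-probability at least $3/4$. The intersection of the three events thus has $\bQ$-probability at least $1/2$. On it, \eqref{eq:h} and the Lipschitz bound on $|w_t|^2$ give
\[
\log\frac{\d\bQ}{\d\bP}=\iint h\,\d\tilde W+\frac12\int_0^T\|h_t\|^2\d t\le\Lambda\sqrt{8T/\eps}+\frac{q'+Cr'}{(1-\gamma)\eps}.
\]
Since $q'<q$, it remains to choose $r'$ and then $\gamma$ small enough.
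\end{proof}

\subsection{The Embedded Chain}\label{subse:chain}

Fix $\eta\in(0,1)$ and a partition $Z_1,\dots,Z_n$ as in Proposition \ref{prop:length}. Set
\[
D_i=\diam Z_i,\qquad f_i=\min_{Z_i}F,\qquad\zeta=\eta/n .
\]
For $r>0$, define the compact sets
\[
\tilde U_i=\{\cW(\cdot,Z_i)\le2r\},\qquad U_i=\{\cW(\cdot,Z_i)\le r,\ G\le\bar g\},\qquad U=\bigcup_iU_i .
\]
By Lemmas \ref{lem:flow} and \ref{lem:steer}(i), we can fix $r$ so small that the sets $\tilde U_i$ are disjoint and
\begin{align}
&\text{each $\mu\in\tilde U_i$ admits $z\in Z_i$ with }\sA(S_1\mu,z)<\zeta\text{ and }\sA(z,S_1\mu)<\zeta,\label{eq:near}\\
&f_i-\zeta\le F\le f_i+D_i+\zeta\quad\text{on }U_i .\label{eq:level}
\end{align}
The compact sets $\{G\le g\}$ decrease to $Z$ as $g\downarrow0$. So we can also fix $g>0$ such that $\{G\le g\}\subset U$.

Let $\theta(s)=\inf\{t\ge s:\mu_t\in U\}$. Given a step length $T\ge1$, define
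\[
\tau_0=\theta(0),\qquad\tau_{k+1}=\theta(\tau_k+T),\qquad Y_k=i\quad\text{if }\mu_{\tau_k}\in U_i .
\]
By Lemma \ref{lem:return} and the usual iteration of the Markov property, at low temperature every finite stopping time $s$ satisfies
\begin{equation}\label{eq:moments}
\E\bigl[(\theta(s+T)-s)^2\,\big|\,\cF_s\bigr]\le C .
\end{equation}
For indices $i,j$ and for a non-empty proper subset $I$ of $\{1,\dots,n\}$, let
\[
\sH_{ij}=\inf\{\sH(\mu,\nu):\mu\in U_i,\ \nu\in U_j\},\qquad h(I)=\min_{i\in I,\,j\notin I}\sH_{ij}.
\]
These numbers are finite by \eqref{eq:segment}, and $\sH_{ij}=\sH_{ji}$.

\begin{lemma}\label{lem:step}
Let $T$ be any sufficiently large number and let $\bar L<\infty$. At low temperature:
\begin{enumerate}[(i)]
\item For all $\mu\in\cP_+$ and $L\le\bar L$,
\[
\bP_\mu\Bigl(\sup_{t\le\theta(T)}F(\mu_t)\ge L\Bigr)\le e^{-(L-F(\mu)-\zeta)/\eps}.
\]
If moreover $\mu\in U_i$, the right-hand side is at most $e^{-(L-f_i-D_i-2\zeta)/\eps}$.
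\item Every non-empty proper subset $I$ contains an index $i$ such that, for all $\mu\in U_i$,
\[
\bP_\mu(Y_1\notin I)\ge e^{-(h(I)-f_i+D_i+5\zeta)/\eps}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $L>F(\mu)$. Let $\alpha\in(0,1)$ and $\lambda=(1-\alpha)/((1+\gamma)\eps)$, so that $\lambda\eps_t\le1-\alpha$. By \eqref{eq:ito}, the drift of $e^{\lambda F(\mu_t)}$ is at most
\[
\lambda e^{\lambda F(\mu_t)}\bigl(-\alpha G(\mu_t)+C_0\gamma\bigr).
\]
On $[T,\theta(T))$ we have $G(\mu_t)>g$, so this drift is non-positive there once $C_0\gamma\le\alpha g$. Hence $\exp[\lambda F(\mu_t)-\lambda C_0\gamma(t\wedge T)]$, stopped at $\theta(T)$, is a non-negative supermartingale. The maximal inequality bounds the probability by $\exp[-\lambda(L-F(\mu)-C_0\gamma T)]$. Since $L-F(\mu)\le\bar L-m$, it suffices to choose $\alpha$ and then $\gamma$ small. The second claim follows from \eqref{eq:level}.

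(ii) Take a path $(\nu_s)_{s\in[0,1]}$ from $\bigcup_{i\in I}U_i$ to $\bigcup_{j\notin I}U_j$ along which $F<h(I)+\zeta$. Let $O$ be the set of those $s$ for which $\cW(S_t\nu_s,Z_i)<2r$ for some $t\ge0$ and some $i\in I$. Define $O'$ in the same way with the complement of $I$. These two sets are open in $[0,1]$, and they cover it by Lemma \ref{lem:flow}(iii). Since $0\in O$ and $1\in O'$, they have a common point $s$.

Put $\nu=S_1\nu_s\in\cP_+$, so that $F(\nu)<h(I)+\zeta$. By \eqref{eq:near}, there are $i\in I$, $j\notin I$, $z\in Z_i$, $z'\in Z_j$ and $t,t'\ge0$ such that
\[
\sA(z,S_t\nu)<\zeta,\qquad\sA(S_t\nu,z)<\zeta,\qquad\sA(S_{t'}\nu,z')<\zeta .
\]
By \eqref{eq:Abasic}, $F(S_t\nu)>f_i-\zeta$. Going up the reversed flow to $\nu$ and then down the flow, we get
\[
\sA(z,z')<\zeta+\bigl(F(\nu)-F(S_t\nu)\bigr)+\zeta<h(I)-f_i+4\zeta .
\]
For $\mu\in U_i$, \eqref{eq:near} gives $\sA(S_1\mu,z)<D_i+\zeta$. So \eqref{eq:q} holds with $\cK=U_i$, with $z'$ as both the critical point and the target, and with $q=h(I)-f_i+D_i+5\zeta$.

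On the event of Proposition \ref{prop:lower}, the process stays within $r$ of $z'$ during $[T,T+1]$ and visits $U_j$ in that interval. Therefore $Y_1=j$. There are finitely many sets $I$, so any large $T$ works for all of them.
\end{proof}

From now on $T$ is large enough for Lemma \ref{lem:step}. We take $\bar L$ larger than all the $\sH_{ij}$, and larger than any level $L$ under consideration.

\subsection{Balance of Fluxes}

The sequence $(Y_k)$ is neither Markovian nor homogeneous. The next lemma shows that its occupation numbers still behave like those of a reversible chain.

\begin{lemma}\label{lem:flux}
The following holds at low temperature, for every initial law carried by $\cP_+$ and every bounded stopping time $k_*$ of the chain. Let
\[
N_i=\E\,\#\{k<k_*:Y_k=i\},\qquad x_i=f_i+\eps\log N_i\in[-\infty,\infty).
\]
Then, for all $i,j$,
\begin{equation}\label{eq:flux1}
x_i\le\max(x_j,\sH_{ij})+15\eta .
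\end{equation}
If $Y_0=i_0$ almost surely, then also, for all $i$,
\begin{equation}\label{eq:flux2}
x_i\le x_{i_0}+15\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be a non-empty proper subset. The number of exits of the chain from $I$ is at most $\one_{\{Y_0\in I\}}$ plus the number of entrances. The process is continuous, so a step that enters $I$ from $U_l$, $l\notin I$, has to reach the level $h(I)$. Let $i'\in I$ be the index given by Lemma \ref{lem:step}(ii). Taking expectations, we obtain
\[
N_{i'}\,e^{-(h(I)-f_{i'}+D_{i'}+5\zeta)/\eps}\le\bP(Y_0\in I)+\sum_{l\notin I}N_l\,e^{-(h(I)-f_l-D_l-2\zeta)/\eps}.
\]
Multiply by $e^{h(I)/\eps}$, assume that $\eps\log n\le\zeta$, and set $e_l=D_l+6\zeta$. This gives
\begin{equation}\label{eq:cut}
x_{i'}-e_{i'}\le\max\Bigl(h(I),\ \max_{l\notin I}(x_l+e_l)\Bigr),
\end{equation}
where the term $h(I)$ may be dropped if $\bP(Y_0\in I)=0$.

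Suppose now that $x_i>x_j+15\eta$. The intervals $[x_l-e_l,x_l+e_l]$ have total length at most $14\eta$. So some $y\in(x_i-15\eta,x_i)$ belongs to none of them. The set $I=\{l:x_l>y\}$ contains $i$ but not $j$, and
\[
\min_{l\in I}(x_l-e_l)>y>\max_{l\notin I}(x_l+e_l).
\]
By \eqref{eq:cut}, this forces $\bP(Y_0\in I)>0$ and $y<h(I)\le\sH_{ij}$. The second fact proves \eqref{eq:flux1}. If $Y_0=j$ almost surely, the first fact is a contradiction, which proves \eqref{eq:flux2}.
\end{proof}

\section{Gibbs Asymptotics of the Invariant Measures}\label{sec:gibbs}

For constant $(\eps,\delta)$, the process $(\mu_t)$ is a homogeneous Feller process on the compact space $\cP$. It therefore has an invariant measure. Every invariant measure is carried by $\cP_+$, by Proposition \ref{prop:ito}.

\begin{theorem}\label{thm:gibbs}
Let Assumption \ref{ass:V} hold and let $\sigma>0$. Let $\delta_\eps\to0$ with $\eps\delta_\eps^{-d-2}\to0$ as $\eps\to0$. Let $\pi_\eps$ be any invariant measure for the constant schedule $(\eps,\delta_\eps)$. Then, for every Borel set $E\subset\cP$ and every open set $O\subset\cP$,
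\[
\limsup_{\eps\to0}\eps\log\pi_\eps(E)\le-\inf_E(F-m),\qquad
\liminf_{\eps\to0}\eps\log\pi_\eps(O)\ge-\inf_O(F-m).
\]
\end{theorem}

\begin{proof}
Fix $\eta$ and use the chain of Subsection \ref{subse:chain}, with the process started from $\pi_\eps$.
\vskip 4pt

\textit{First Step.} For $t>0$, let $k_*=\min\{k:\tau_k\ge t\}\le t+1$ and $N=\sum_iN_i=\E k_*$. By \eqref{eq:moments},
\[
t/C-1\le N\le t+1,\qquad\E[\tau_0]+\E[\tau_{k_*}-t]\le C .
\]
We have $\max_ix_i\ge m+\eps\log(N/n)$. For fixed $\eps$ and $t$ large, this exceeds $\max_{i,j}\sH_{ij}+15\eta$. Then \eqref{eq:flux1} shows that all the $x_j$ lie within $15\eta$ of their maximum. Moreover, some $j$ has $f_j=m$, and for it $x_j\le m+\eps\log N$. Hence
\begin{equation}\label{eq:gibbsN}
\bigl|\eps\log(N_j/N)+f_j-m\bigr|\le16\eta\qquad\text{for all }j .
\end{equation}

\textit{Second Step.} Fix $L<\infty$. By Lemma \ref{lem:step}(i), a step started in $U_j$ reaches the level $L$ with probability at most $e^{-(L-f_j-3\eta)/\eps}$. If it does, the rest of the step has mean duration at most $C$, by \eqref{eq:moments}. Stationarity and \eqref{eq:gibbsN} give
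\[
t\,\pi_\eps(F\ge L)=\E\int_0^t\one_{\{F(\mu_s)\ge L\}}\d s\le C+CnN\,e^{-(L-m-19\eta)/\eps}.
\]
Divide by $t$, and let $t\to\infty$, then $\eps\to0$, then $\eta\to0$. The upper bound follows, since $E\subset\{F\ge L\}$ for every $L\le\inf_EF$.
\vskip 4pt

\textit{Third Step.} Let $\nu\in O$ with $F(\nu)<\infty$. Replacing $\nu$ by $S_s\nu$ with $s$ small, we may assume that $\nu\in\cP_+$. The orbit of $\nu$ visits some $\tilde U_i$. By \eqref{eq:near} and \eqref{eq:Abasic}, there is $z\in Z_i$ with $\sA(z,\nu)<F(\nu)-f_i+2\zeta$. So \eqref{eq:q} holds with $\cK=U_i$ and $q=F(\nu)-f_i+4\eta$.

Take the step length larger than $\Lambda+1$, and apply Proposition \ref{prop:lower} at time $\Lambda$ with a small radius. It shows that a step started in $U_i$ spends in $O$ a mean time at least $s_0e^{-q/\eps}$, where $s_0>0$ depends only on $\nu$ and $O$. Therefore
\[
t\,\pi_\eps(O)\ge s_0N_ie^{-q/\eps}-C\ge s_0N\,e^{-(F(\nu)-m+20\eta)/\eps}-C .
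\]
We conclude as in the second step.
\end{proof}

\section{Simulated Annealing}\label{sec:ann}

\subsection{Main Statements}

\begin{assumption}\label{ass:cool}
The temperature $\eps_t$ is non-increasing and, as $t\to\infty$,
\[
\eps_{2t}/\eps_t\to1,\qquad\delta_t\to0,\qquad\eps_t\delta_t^{-d-2}\to0 .
\]
\end{assumption}

\begin{theorem}\label{thm:annealing}
Let Assumptions \ref{ass:V} and \ref{ass:cool} hold and let $\sigma>0$.
\begin{enumerate}[(i)]
\item Suppose that $\liminf_{t\to\infty}\eps_t\log t>c^*(\sigma)$. For each $h>0$ there is $\kappa>0$ such that, for all $t$ large enough,
\[
\sup_{\mu\in\cP}\bP_\mu\bigl(F(\mu_t)>m+h\bigr)\le e^{-\kappa/\eps_t}.
\]
In particular, $\cW(\mu_t,\cM)\to0$ in probability.
\item Suppose that $\limsup_{t\to\infty}\eps_t\log t<c^*(\sigma)$. Then, for every $\mu\in\cP$,
\[
\bP_\mu\Bigl(\liminf_{t\to\infty}\cW(\mu_t,\cM)>0\Bigr)>0 .
\]
\end{enumerate}
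\end{theorem}

In the next statement the private noise depends on time. Given integers $n_1<n_2<\cdots$, we replace $\sigma$ in \eqref{eq:main} by
\begin{equation}\label{eq:sigma}
\sigma(t)=1/k\quad\text{for }2^{n_k}\le t<2^{n_{k+1}},\qquad\sigma(t)=1\quad\text{for }t<2^{n_1}.
\end{equation}

\begin{theorem}\label{thm:sigma0}
Let Assumptions \ref{ass:V} and \ref{ass:cool} hold. There are integers $p_k$, depending on $V$ and on the schedule, such that the following holds under \eqref{eq:sigma} whenever $n_k\ge p_k$ for all $k$.
\begin{enumerate}[(i)]
\item If $\liminf_{t\to\infty}\eps_t\log t>c^*(0)$, then $V(\mu_t)\to\min V$ in probability, uniformly in the initial condition.
\item If $\limsup_{t\to\infty}\eps_t\log t<c^*(0)$, then, from every initial condition,
\[
\liminf_{t\to\infty}\cW(\mu_t,\operatorname{argmin}V)>0
\]
with positive probability.
\end{enumerate}
\end{theorem}

\begin{remark}
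We add three comments.

1. The choice $\eps_t=c/\log(e+t)$, with $\delta_t$ a small multiple of $\eps_t^{1/(d+3)}$, satisfies Assumption \ref{ass:cool}. For $c>c^*(\sigma)$, and in particular for $c>\osc V$, the error probability in Theorem \ref{thm:annealing}(i) decays like a power of $t$.

2. With $\eps_t=(\log(e+t))^{-1/2}$ and $\delta_t=\eps_t^{1/(d+3)}/4$, Theorem \ref{thm:annealing}(i) applies to all $V$ and all $\sigma>0$ at once.

3. If $V$ is convex, then $c^*(\sigma)=0$. If $V(\mu)=f(\int\varphi\,\d\mu)$ with $\varphi$ real-valued, segments are optimal paths for $V$. In that case $c^*(0)$ is the usual critical depth of $f$ on the interval $\varphi(\bT^d)$.
\end{remark}

\subsection{Estimates at a Nearly Constant Temperature}

We call \emph{gap} an interval $[a,b]$, with $m<a<b$, that contains no critical value. By Proposition \ref{prop:length}, every open interval above $m$ contains a gap. For $a>m$, let
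\[
c(a)=\sup\bigl\{\sH(\mu,\{F\le a\})-F(\mu):\ F(\mu)<\infty\bigr\}.
\]
This quantity is non-increasing in $a$, and $0\le c(a)\le c^*(\sigma)$.

\begin{proposition}\label{prop:window}
Let $[a,b]$ be a gap with midpoint $\ell$. Let $L>b$, $M>0$ and $\eta_0>0$. There are $\kappa,C>0$ such that, at low temperature, for all $\mu\in\cP_+$ and $0<t\le e^{M/\eps}$,
\begin{equation}\label{eq:descent}
\bP_\mu\bigl(F(\mu_t)>\ell\bigr)\le e^{-\kappa/\eps}+t^{-1}e^{(c(a)+\eta_0)/\eps}.
\end{equation}
If in addition $F(\mu)\le\ell$, then
\begin{align}
&\bP_\mu\bigl(F(\mu_t)>b\bigr)\le e^{-\kappa/\eps},\qquad\bP_\mu\bigl(F(\mu_t)>\ell\bigr)\le e^{-\kappa/\eps}+C/t,\label{eq:stay}\\
&\bP_\mu\Bigl(\sup_{s\le t}F(\mu_s)\ge L\Bigr)\le e^{-\kappa/\eps}+(1+t)\,e^{-(L-a-\eta_0)/\eps}.\label{eq:trap}
\end{align}
\end{proposition}

\begin{proof}
Let $\Delta=(b-a)/2$, and use the chain of Subsection \ref{subse:chain} with $\eta=\min(\Delta,\eta_0,1)/50$. The set $I_0=\{i:f_i<a\}$ is not empty. For $i\notin I_0$, we have $f_i>b$, and $F\ge b-\eta$ on $U_i$. Let $\Theta$ be the first time $\tau_k$ such that $Y_k\in I_0$.
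\vskip 4pt

\textit{First Step.} We study an \emph{excursion}. It starts from a point of $U_{i_0}\cap\cP_+$, with $i_0\in I_0$, and it ends at $\tau_{k_*}$, where $k_*=\min\{k\ge1:Y_k\in I_0\}$. Here $N_{i_0}=1$. Applying \eqref{eq:flux2} to truncations of $k_*$, we get
\begin{equation}\label{eq:exc}
N_i\le e^{-(f_i-a-15\eta)/\eps}\qquad\text{for all }i .
\end{equation}
In particular, $N_i\le e^{-\Delta/\eps}$ for $i\notin I_0$.

Let $\mathcal B$ be the event that $F$ exceeds $\ell$ during the excursion. On $\mathcal B$, this already happens during the first step. Indeed, either $k_*=1$, or $F(\mu_{\tau_1})\ge b-\eta>\ell$. Lemma \ref{lem:step}(i) thus gives $\bP(\mathcal B)\le e^{-(\Delta-3\eta)/\eps}\le e^{-\Delta/(2\eps)}$. We apply Cauchy--Schwarz to the first step and \eqref{eq:moments} to each step, and obtain
\[
\E\bigl[(1+\tau_{k_*})\one_{\mathcal B}\bigr]\le C\,\bP(\mathcal B)^{1/2}+C\sum_{i\notin I_0}N_i\le Ce^{-\Delta/(4\eps)}.
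\]
Hence, for all $s\ge0$,
\begin{equation}\label{eq:tail}
\bP(\mathcal B,\ \tau_{k_*}>s)\le\frac{Ce^{-\Delta/(4\eps)}}{1+s}.
\end{equation}

\textit{Second Step.} Start now from any $\mu\in\cP_+$, and suppose that $\Theta\le t$ and $F(\mu_t)>\ell$. Consider the last $\tau_k\le t$ with $Y_k\in I_0$. The excursion that starts at $\tau_k$ exceeds the level $\ell$ and lasts longer than $t-\tau_k$. The times $\tau_k$ are at least one unit apart. By \eqref{eq:tail} and the strong Markov property, at low temperature and for $t\le e^{M/\eps}$,
\begin{equation}\label{eq:fixedtime}
\begin{split}
\bP_\mu\bigl(F(\mu_t)>\ell,\ \Theta\le t\bigr)&\le Ce^{-\Delta/(4\eps)}\,\E\sum_k\frac{\one_{\{\tau_k\le t\}}}{1+t-\tau_k}\\
&\le Ce^{-\Delta/(4\eps)}\bigl(1+\log(1+t)\bigr)\le e^{-\Delta/(5\eps)} .
\end{split}
\end{equation}

\textit{Third Step.} We bound $\E\Theta$. For $i\notin I_0$, take $z\in Z_i$ with $F(z)=f_i$. Join $z$ to $\{F\le a\}$ by a path whose height is at most $f_i+c(a)$, up to an arbitrarily small error. Then follow the gradient flow until it enters $\{G\le g\}\subset U$. The end point satisfies $F\le a$, so it belongs to some $U_j$ with $j\in I_0$. This proves that
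\[
\min_{j\in I_0}\sH_{ij}\le f_i+c(a).
\]
Apply \eqref{eq:flux1} to truncations of $k_*=\min\{k\ge0:Y_k\in I_0\}$. Here $x_j=-\infty$ for $j\in I_0$, so that $N_i\le e^{(c(a)+15\eta)/\eps}$. By \eqref{eq:moments}, at low temperature,
\[
\E\Theta\le C+C\sum_iN_i\le e^{(c(a)+\eta_0)/\eps}.
\]
Together with \eqref{eq:fixedtime} and Markov's inequality, this proves \eqref{eq:descent}.
\vskip 4pt

\textit{Fourth Step.} Suppose that $F(\mu)\le\ell$. By Lemma \ref{lem:step}(i), outside an event of probability at most $e^{-\Delta/(4\eps)}$, the free energy stays below $\ell+\Delta/2<b-\eta$ until $\tau_0$. In that case $\Theta=\tau_0$. The bounds \eqref{eq:stay} now follow from \eqref{eq:fixedtime} and $\E\tau_0\le C$.

Finally, at most $1+t$ excursions start before time $t$. By \eqref{eq:exc} and Lemma \ref{lem:step}(i), each of them reaches the level $L$ with conditional probability at most
\[
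\sum_ie^{-(f_i-a-15\eta)/\eps}\,e^{-(L-f_i-3\eta)/\eps}=n\,e^{-(L-a-18\eta)/\eps}.
\]
This gives \eqref{eq:trap}. All the bounds hold with $\kappa=\Delta/6$.
\end{proof}

We use the proposition in the following way. Fix $\gamma$. Under Assumption \ref{ass:cool}, for $t$ large, the restriction of the schedule to any subinterval of $[t/2,2t]$ extends, by a constant, to a $\gamma$-schedule at temperature $\eps_t$. At the start of such an interval the process belongs to $\cP_+$.

\subsection{Proof of the Convergence}

\begin{proof}[Proof of Theorem \ref{thm:annealing}(i)]
Take $M$ with $c^*(\sigma)<M<\liminf\eps_t\log t$. Then $s_t=e^{M/\eps_t}$ satisfies $s_t=o(t)$. Let $\eta_0=(M-c^*(\sigma))/2$ and choose a gap in $(m,m+h)$. We apply \eqref{eq:descent} on $[t-s_t,t]$, conditionally on $\cF_{t-s_t}$. For $t$ large, this gives
\[
\bP_\mu\bigl(F(\mu_t)>m+h\bigr)\le e^{-\kappa/\eps_t}+e^{-\eta_0/\eps_t},
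\]
which is the claim, with a smaller $\kappa$. The convergence to $\cM$ follows because $F$ is lower semicontinuous on a compact space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sigma0}(i)]
Here $m=\min V$ and $F^k=V+k^{-1}\Ent$. We write $c^k(a)$ for the quantity $c(a)$ associated with $F^k$. Note that $V\le F^{k+1}\le F^k$.
\vskip 4pt

\textit{First Step.} We find positive numbers $h_k\to0$ such that
\begin{equation}\label{eq:hk}
\min F^k\le m+h_k,\qquad c^k(a)\le c^*(0)+h_k\quad\text{for all }a>m+h_k .
\end{equation}
Let $(P_u)$ be the heat semigroup. The quantity $\omega'(u)=\sup_{\mu}\sup_{u'\le u}|V(P_{u'}\mu)-V(\mu)|$ tends to $0$ with $u$, and $\mathcal E(u)=\sup_\mu\Ent(P_u\mu)$ is finite for $u>0$. Choose $u_k\to0$ so slowly that $\mathcal E(u_k)/k\to0$, and set
\[
h_k=\omega'(u_k)+(\mathcal E(u_k)+1)/k .
\]
Let $\mu$ have finite entropy. Follow first the path $u\mapsto P_u\mu$, $u\le u_k$, along which $F^k\le F^k(\mu)+h_k$. Next, let $(\nu_s)$ join $\mu$ to a minimiser of $V$, with $V(\nu_s)\le V(\mu)+c^*(0)+1/k$. Along $s\mapsto P_{u_k}\nu_s$ we have $F^k\le F^k(\mu)+c^*(0)+h_k$, and at the end point $F^k\le m+h_k$. This proves \eqref{eq:hk}.
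\vskip 4pt

\textit{Second Step.} Take $M$ with $c^*(0)<M<\liminf\eps_t\log t$. Set $s_t=e^{M/\eps_t}$ and $\eta_0=(M-c^*(0))/3$. We only need to consider $k$ large, so that $h_k\le\eta_0$. Choose two gaps for $F^k$,
\[
[a_k,b_k]\subset(m+h_k,\,m+2h_k),\qquad[a_k',b_k']\subset(m+2h_{k-1}+2h_k,\,m+3h_{k-1}+3h_k),
\]
and let $\ell_k$ be the midpoint of the first one. By \eqref{eq:hk} and Proposition \ref{prop:window}, we can choose $p_k$ so that, for $t\ge2^{p_k}$, we have $s_t\le t/2$ and the following two bounds hold when $\sigma=1/k$ on the interval considered.
\begin{enumerate}[(a)]
\item From any state in $\cP_+$ at time $t-s_t$, the probability that $F^k(\mu_t)>\ell_k$ is at most $1/k$. This is \eqref{eq:descent} for the first gap.
\item From a state in $\cP_+$ with $F^k\le a_k'$ at any time in $[t-s_t,t]$, the probability that $F^k(\mu_t)>b_k'$ is at most $1/k$. This is \eqref{eq:stay} for the second gap.
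\end{enumerate}
Let $t\in[2^{n_k},2^{n_{k+1}}]$. If $t-s_t\ge2^{n_k}$, then (a) applies. This covers $t=2^{n_{k+1}}$. Otherwise, we use (a) with $k-1$ at time $2^{n_k}$. It shows that $F^k\le F^{k-1}\le\ell_{k-1}\le a_k'$ at that time, except with probability $1/(k-1)$. We then apply (b). In both cases,
\[
\bP_\mu\bigl(V(\mu_t)>m+3h_{k-1}+3h_k\bigr)\le\frac2{k-1},
\]
which completes the proof.
\end{proof}

\subsection{Proof of the Trapping}

\begin{proof}[Proof of Theorems \ref{thm:annealing}(ii) and \ref{thm:sigma0}(ii)]
We treat the two statements together. Let $\sigma_k=\sigma$ in the first case, and let $\sigma_k=1/k$ and $\sigma=0$ in the second. Set $F^k=V+\sigma_k\Ent$ and $F=V+\sigma\Ent$, so that $F\le F^{k+1}\le F^k$. The notations $\sH$ and $\cM$ refer to $F$. We construct integers $p_k$ such that trapping occurs whenever $n_k\ge p_k$ and the intensity $\sigma_k$ is used on $[2^{n_k},2^{n_{k+1}})$. In the first case, the choice of $(n_k)$ has no effect on the process.
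\vskip 4pt

\textit{First Step.} We choose the well. Take $c$ with $\limsup\eps_t\log t<c<c^*(\sigma)$. There are $\bar\mu$ and $L$ such that
\[
F(\bar\mu)+c<L<\sH(\bar\mu,\cM).
\]
We may assume that $\Ent(\bar\mu)<\infty$. This is automatic if $\sigma>0$. If $\sigma=0$, \eqref{eq:segment} allows us to replace $\bar\mu$ by a nearby smooth measure.

The set $\mathcal D=\{\nu:\sH(\bar\mu,\nu)\le L\}$ is at a positive distance from $\cM$. Otherwise, \eqref{eq:segment} would give $\sH(\bar\mu,\cM)\le L$. It is thus enough to show that, with positive probability, the process eventually stays in $\mathcal D$.

Fix $k_0$ and $\eta_0>0$ such that $F^{k_0}(\bar\mu)+c+2\eta_0<L$. For $k\ge k_0$, choose gaps $[a_k,b_k]$ for $F^k$, with midpoints $\ell_k$, such that
\[
F^{k_0}(\bar\mu)<a_{k_0},\qquad b_k<a_{k+1},\qquad b_k<L-c-2\eta_0 .
\]

\textit{Second Step.} We show that the process stays in the well. For $p$ large, $\eps=\eps_{2^p}$ satisfies $2^p\le e^{c/\eps}$. Consider an interval $[s,2^{p+1}]$, with $2^p\le s\le3\cdot2^{p-1}$, on which the intensity is $\sigma_k$. Suppose that $F^k(\mu_s)\le\ell_k$. We say that a \emph{failure} occurs if $F^k$ reaches $L$ in the interval, or if it exceeds $\ell_k$ at its end. By \eqref{eq:stay} and \eqref{eq:trap} with $M=c$, for $p$ large depending on $k$, the conditional probability of a failure is at most
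\[
2\cdot2^{-\kappa_kp/c}+C_k2^{1-p}+2\cdot2^{-\eta_0p/c}.
\]
Choose $p_k$ so large that this bound is valid for $p\ge p_k$ and that its sum over $p\ge p_k$ is at most $2^{-k-1}$.

The condition $F^k\le\ell_k$ implies $F^{k+1}\le\ell_{k+1}$, so it is preserved when the intensity changes. Let $s$ be a stopping time with values in $[2^{p},3\cdot2^{p-1}]$, where $p=n_{k_0}$. Suppose that $\mu_s\in\mathcal D$ and $F^{k_0}(\mu_s)\le\ell_{k_0}$. Summing over the successive dyadic intervals, no failure ever occurs, with conditional probability at least $1/2$. On that event $F(\mu_t)<L$ for all $t\ge s$. By continuity of the paths, $\mu_t\in\mathcal D$ for all $t\ge s$.
\vskip 4pt

\textit{Third Step.} We show that the process enters the well. In this step, $S_t$, $G$, $Z$ and $\bar g$ refer to $\sigma_{k_0}$. Let $z\in Z$ be a limit point of the orbit of $\bar\mu$ as in Lemma \ref{lem:flow}(iii), so that $F^{k_0}(z)\le F^{k_0}(\bar\mu)$. Let
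\[
\mathcal N=\{\cW(\cdot,z)\le r,\ G\le\bar g\}.
\]
For $r$ small, $F^{k_0}\le\ell_{k_0}$ on $\mathcal N$, by Lemma \ref{lem:flow}(i). By \eqref{eq:segment}, we may also assume that $F^{k_0}\le L$ on every segment between two points of $\mathcal N$. The orbit of $\bar\mu$ stays below $L$ and visits $\mathcal N$. Hence $\mathcal N\subset\mathcal D$.

Apply Proposition \ref{prop:lower} with $\cK=\cP$, $\nu=z$, $T=\Lambda$ and $q$ large. Increase $p_{k_0}$ so that the proposition applies from time $2^p$, $p=n_{k_0}$, and so that $\Lambda+1\le2^{p-1}$. Then, whatever its state at time $2^p$, the process hits $\mathcal N$ during $[2^p,3\cdot2^{p-1}]$ with positive probability. The second step, applied at this hitting time, completes the proof.
\end{proof}

\end{document}
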